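# An elementary proof of the isomorphism hierarchy for Pimsner operator algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dor-On, Eilers and Geffen proved a hierarchy of isomorphism problems for the tensor and Toeplitz algebras of C\*-correspondences. We give a short proof from the defining relations, without dilation theory or C\*-envelopes. It also shows that every base-preserving isomorphism of Toeplitz algebras descends to the Cuntz–Pimsner algebras. We then show that a graded one determines the correspondence, for any coefficient algebra. Finally, we reprove the tensor algebra part of their theorem on row-finite graphs and give a counterexample to its C\*-algebra part.

## 1. The theorem

Let $E$ be a C\*-correspondence over $A\ne0$, with left action $\phi$. As in [DEG], all correspondences are nondegenerate. The *Toeplitz algebra* $\mathcal T(E)$ is the universal C\*-algebra generated by $A$ and elements $T_\xi$, linear in $\xi\in E$, subject to
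$$aT_\xi b=T_{a\xi b},\qquad T_\xi^*T_\eta=\langle\xi,\eta\rangle .$$
The *tensor algebra* $\mathcal T_+(E)$ is the closed subalgebra generated by $A$ and the $T_\xi$. Both are graded by the gauge action $\gamma_z(a)=a$, $\gamma_z(T_\xi)=zT_\xi$.

Let $\psi:\mathcal K(E)\to\mathcal T(E)$ be the \*-homomorphism sending $\xi\langle\eta,\cdot\rangle$ to $T_\xi T_\eta^*$. Put
$$J_E=\phi^{-1}(\mathcal K(E))\cap(\ker\phi)^\perp,\qquad g(a)=a-\psi(\phi(a))\quad(a\in J_E).$$
Let $\mathcal J_E$ be the ideal generated by $g(J_E)$. The *Cuntz–Pimsner algebra* is $\mathcal O(E)=\mathcal T(E)/\mathcal J_E$.

Let $F$ be a correspondence over $B$. An isomorphism is *base-preserving* if it maps $A$ onto $B$. Consider these conditions.

1. $E$ and $F$ are unitarily isomorphic, over some \*-isomorphism $A\to B$.
2. There is a graded completely isometric isomorphism $\mathcal T_+(E)\to\mathcal T_+(F)$.
3. There is a completely isometric isomorphism $\mathcal T_+(E)\to\mathcal T_+(F)$.
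4. There is a graded base-preserving \*-isomorphism $\mathcal T(E)\to\mathcal T(F)$.
5. There is a base-preserving \*-isomorphism $\mathcal T(E)\to\mathcal T(F)$ mapping $\mathcal J_E$ onto $\mathcal J_F$.

The main theorem of [DEG] is the hierarchy
$$(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(5),\qquad (2)\Rightarrow(4)\Rightarrow(5).$$
This is their Corollary 3.5. Their Theorems 3.1 and 3.4 give the corresponding statements for individual isomorphisms. (We use the numbering of the arXiv version.) All of these follow from parts (a) and (b) below.

**Theorem.**

**(a)** Every completely isometric isomorphism $\theta:\mathcal T_+(E)\to\mathcal T_+(F)$ extends to a base-preserving \*-isomorphism $\mathcal T(E)\to\mathcal T(F)$, which is graded if $\theta$ is. It suffices that $\theta$ preserve the norms of $2\times1$ columns.

**(b)** $\mathcal J_E$ is the intersection of the ideals $I$ of $\mathcal T(E)$ that are maximal subject to $I\cap A=0$. Hence every base-preserving \*-isomorphism $\mathcal T(E)\to\mathcal T(F)$ maps $\mathcal J_E$ onto $\mathcal J_F$.

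**(c)** Condition (4) implies condition (1).

Consequently $(1)\Leftrightarrow(2)\Leftrightarrow(4)\Rightarrow(3)\Rightarrow(5)$.

### Previous proofs

The proof in [DEG] rests on five substantial results:

- the Muhly–Solel dilation theorem [MS];
- the existence of maximal dilations [DM];
- Meyer's unitization theorem [Me];
- the Katsoulis–Kribs theorem that $\mathcal O(E)$ is the C\*-envelope of $\mathcal T_+(E)$ [KK2];
- Katsura's co-universal property of $\mathcal O(E)$ [Ka2, Proposition 7.14].

The only other route I know is that of Humeniuk, Katsoulis and Ramsey [HKR, Theorem 3.10]. They identify $\mathcal T(E)$ as the maximal semi-Dirichlet C\*-cover of $\mathcal T_+(E)$, which gives the extension in (a). Their proof also uses maximal dilations and the Muhly–Solel theorem, and one still needs [KK2] to reach (5).

### What is new

Our proof invokes none of these five results. Part (a) comes from the first-order expansion of one norm. Part (b) treats $(3)\Rightarrow(5)$ and $(4)\Rightarrow(5)$ together, because it describes $\mathcal J_E$ using only the inclusion $A\subseteq\mathcal T(E)$. We do not assume the gauge-invariant uniqueness theorem either.

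To my knowledge, (b) and (c) are new in this generality. In [DEG], automatic preservation of $\mathcal J_E$ is shown for row-finite graphs, and (c) is stated when $A$ is an algebra of compact operators.

Several ideas are borrowed. The inclusion $\mathcal T_+^*\mathcal T_+\subseteq\overline{\mathcal T_++\mathcal T_+^*}$ is the semi-Dirichlet property of Davidson and Katsoulis [DK]. Differentiating a norm at the identity is classical in numerical range theory [Lu]. In Section 4, Step 1 adapts Katsura's proof that $A$ embeds in $\mathcal O(E)$ [Ka1], and Step 2 follows Kakariadis's short proof of gauge-invariant uniqueness [Kak].

Sections 2–4 contain the whole proof of the original hierarchy. Section 5 proves (c), and Section 6 treats the graph theorem of [DEG].

## 2. Notation and elementary facts

Ideals are closed and two-sided. For $\mu=\xi_1\otimes\dots\otimes\xi_n$ put $T_\mu=T_{\xi_1}\cdots T_{\xi_n}$. Extend this to all $\mu\in E^{\otimes n}$ and write $|\mu|=n$. For $a\in E^{\otimes0}=A$ put $T_a=a$. The representation by creation operators on the Fock module $\bigoplus_{n\ge0}E^{\otimes n}$ shows that $A$ does embed in $\mathcal T(E)$.

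**(F1)** If $|\mu|\le|\nu|$, the relations give $T_\mu^*T_\nu=T_\zeta$ with $|\zeta|=|\nu|-|\mu|$. So the monomials $T_\mu T_\nu^*$ span a dense subspace of $\mathcal T(E)$. By nondegeneracy, an approximate unit of $A$ is one for $\mathcal T(E)$.

**(F2)** The Fourier coefficient $\Phi_n(x)=\int_{\mathbb T}z^{-n}\gamma_z(x)\,dz$ projects onto the spectral subspace
$$\mathcal T(E)_n=\overline{\operatorname{span}}\{T_\mu T_\nu^*:|\mu|-|\nu|=n\}.$$
Every element is the Cesàro sum of its Fourier series. On $\mathcal T_+(E)$, the maps $\Phi_n$ vanish for $n<0$ and $\Phi_0$ takes values in $A$. Hence $\mathcal T_+(E)\cap\mathcal T_+(E)^*=A$.

**(F3)** If $I$ is an ideal with $I\cap A=0$, the quotient map $q$ is isometric on $A$. Therefore $\|q(T_\mu)\|=\|q(\langle\mu,\mu\rangle)\|^{1/2}=\|\mu\|$.

## 3. Proof of (a)

For a self-adjoint element $h$ of the multiplier algebra of $\mathcal T(E)$, let $m(h)$ be the maximum of its spectrum. The function $m$ is 1-Lipschitz, and $m(h)\le0$ if and only if $h\le0$.

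Let $x,y\in\mathcal T_+(E)$ and $t>0$. Let $e$ range over the unit ball of $\mathcal T_+(E)$, which contains an approximate unit of $\mathcal T(E)$. Then
$$
\begin{aligned}
\sup_e\left\|\begin{pmatrix}e-tye\\ \sqrt t\,xe\end{pmatrix}\right\|^2
&=\|(1-ty)^*(1-ty)+t\,x^*x\|\\
&=1+t\,m(x^*x-y-y^*)+O(t^2).
\end{aligned}
$$
The left side is unchanged by $\theta$. Comparing the coefficients of $t$ gives
$$m(x^*x-y-y^*)=m\big(\theta(x)^*\theta(x)-\theta(y)-\theta(y)^*\big).\tag{$\dagger$}$$

Take $x=0$ and apply $(\dagger)$ to $\pm y$. It follows that $y$ is skew-adjoint if and only if $\theta(y)$ is. By (F2), the skew-adjoint elements of $\mathcal T_+(E)$ span $A$. So $\theta$ restricts to a \*-isomorphism $A\to B$.

Now let $\xi\in E$, and put $u=\theta(T_\xi)$ and $b=\theta(\langle\xi,\xi\rangle)$. The left side of $(\dagger)$ is the same for $x=T_\xi$ as for $x=\langle\xi,\xi\rangle^{1/2}$. Hence
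$$m(u^*u-h)=m(b-h)$$
for every $h$ in the closure of $\{y+y^*:y\in\mathcal T_+(F)\}$. This closure contains $b$. It also contains $u^*u$, by (F1). Taking $h=b$ gives $u^*u\le b$, and taking $h=u^*u$ gives $b\le u^*u$. By polarization,
$$\theta(T_\xi)^*\theta(T_\eta)=\theta(\langle\xi,\eta\rangle).$$

The bimodule relation holds because $\theta$ is multiplicative. So the universal property extends $\theta$ to a \*-homomorphism $\mathcal T(E)\to\mathcal T(F)$. The same applies to $\theta^{-1}$, and the two extensions are mutually inverse on generators. If $\theta$ is graded, so is its extension, by (F2). ∎

## 4. Proof of (b)

Write $\mathcal J=\mathcal J_E$. Call an ideal $I$ of $\mathcal T(E)$ *admissible* if $I\cap A=0$. Equivalently, $\|a+i\|\ge\|a\|$ for all $a\in A$ and $i\in I$. This inequality passes to the closure of the union of a chain, so maximal admissible ideals exist. Let $R$ be their intersection. It is admissible. It is also gauge-invariant, since each $\gamma_z$ permutes the maximal admissible ideals.

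### Step 1: $\mathcal J\subseteq R$

By maximality, it suffices to show that $I+\mathcal J$ is admissible whenever $I$ is. Put $N=(I+\mathcal J)\cap A$.

For $a\in J_E$, $\xi\in E$ and $b,c\in A$ we have $g(a)T_\xi=0=T_\xi^*g(a)$ and $bg(a)c=g(bac)$. Thus
$$\mathcal J=\overline{\operatorname{span}}\{T_\mu\, g(a)\,T_\nu^*:a\in J_E\}.$$

If $b\in\ker\phi$, then $bT_\mu=0$ for $|\mu|\ge1$, and $bJ_E=0$. So $b\mathcal J=0$. If moreover $b\in N$, then $bb^*\in b(I+\mathcal J)\subseteq I$, and hence $b=0$. Therefore $\phi$ is injective, and so isometric, on $N$.

Define contractive seminorms on $\mathcal T(E)$ by
$$r_n(x)=\sup\{\|xT_\zeta\|:\zeta\in E^{\otimes n},\ \|\zeta\|\le1\}.$$
Since $r_n(T_\mu g(a)T_\nu^*)=0$ for $n>|\nu|$, we have $r_n(k)\to0$ for every $k\in\mathcal J$.

Let $a\in N$, and choose $k\in\mathcal J$ with $a-k\in I$. Applying (F3) to $aT_\zeta=T_{a\zeta}$ gives $\|aT_\zeta\|\le\|kT_\zeta\|$. Hence $r_n(a)\to0$.

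On the other hand, for $\zeta\in E^{\otimes n}$ the element $c=(T_\zeta^*a^*aT_\zeta)^{1/2}$ lies in $N$. Taking suprema over the unit ball of $E$,
$$\sup_\eta\|aT_\zeta T_\eta\|=\sup_\eta\|cT_\eta\|=\|\phi(c)\|=\|c\|=\|aT_\zeta\|.$$
Thus $r_{n+1}(a)\ge r_n(a)\ge\dots\ge r_0(a)=\|a\|$. So $a=0$.

### Step 2: $R\subseteq\mathcal J$

Put
$$D_n=\overline{\operatorname{span}}\{T_\mu T_\nu^*:1\le|\mu|=|\nu|\le n\},\qquad C_n=A+D_n.$$
Each $C_n$ is a C\*-algebra, because $D_n$ is an ideal in its closure. The $C_n$ increase, and their union is dense in $\mathcal T(E)_0$. Let $(u_\lambda)$ be an approximate unit of $\mathcal K(E)$, and put $e_\lambda=\psi(u_\lambda)$. Since $e_\lambda T_\xi=T_{u_\lambda\xi}$, the net $(e_\lambda)$ is an approximate unit for each $D_n$ with $n\ge1$.

We show by induction that $R\cap C_n\subseteq\mathcal J$. For $n=0$ the intersection is zero. Let $n\ge1$ and $x=a+d\in R$, with $a\in A$ and $d\in D_n$.

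For $b\in\ker\phi$ we have $db=0$, so $ab=xb\in R\cap A=0$. Also $a\equiv-d$ modulo $R$, so (F3) gives
$$\|\phi(a)(1-u_\lambda)\xi\|\le\|d(1-e_\lambda)T_\xi\|\le\|d-de_\lambda\|\,\|\xi\|\qquad(\xi\in E).$$
Thus $\phi(a)=\lim\phi(a)u_\lambda$ is compact, and $a\in J_E$.

Now $x-g(a)\in D_n$ and $g(a)e_\lambda=0$, so
$$x-g(a)=\lim_\lambda e_\lambda xe_\lambda.$$
By the inductive hypothesis, $T_\xi^*xT_\eta\in R\cap C_{n-1}\subseteq\mathcal J$ for all $\xi,\eta\in E$. Hence $e_\lambda xe_\lambda\in\mathcal J$, and so $x\in\mathcal J$. This completes the induction.

An ideal in the closure of an increasing union of C\*-algebras is the closure of its intersections with them. Therefore $R\cap\mathcal T(E)_0\subseteq\mathcal J$. For any $x\in R$, gauge invariance gives $\Phi_n(x)^*\Phi_n(x)\in R\cap\mathcal T(E)_0$. So every $\Phi_n(x)$ lies in $\mathcal J$, and hence so does $x$. ∎

### The hierarchy

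A unitary isomorphism preserves inner products. (If it is defined as a surjective isometric bimodule map, this is [La, Theorem 3.5].) By universality it induces a graded \*-isomorphism of Toeplitz algebras that preserves the tensor algebras. This gives $(1)\Rightarrow(2)$, and $(2)\Rightarrow(3)$ is trivial.

Part (a) gives $(2)\Rightarrow(4)$. Part (b) gives $(4)\Rightarrow(5)$. Together they give $(3)\Rightarrow(5)$. ∎

## 5. Proof of (c)

By (F1), the ideal $D=\overline{\bigcup_nD_n}$ of $\mathcal T(E)_0$ satisfies
$$D=\overline{\operatorname{span}}\ \mathcal T(E)_1\mathcal T(E)_1^*.$$
It annihilates the zeroth summand of the Fock module, on which $A$ acts faithfully. So $\mathcal T(E)_0=A\oplus D$ as a vector space, and $\Psi(a+d)=a$ defines a \*-homomorphism onto $A$.

Give the $A$-bimodule $\mathcal T(E)_1$ the semi-inner product $(x\mid y)=\Psi(x^*y)$. The null vectors form a sub-bimodule. Let $X$ be the quotient.

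We have $(T_\xi\mid T_\eta)=\langle\xi,\eta\rangle$, and every degree-one monomial $T_\mu T_\nu^*$ with $|\nu|\ge1$ is null. So $\xi\mapsto[T_\xi]$ is a bimodule map $E\to X$ that preserves inner products and has dense range. It is onto because $E$ is complete.

The construction of $X$ uses only the grading of $\mathcal T(E)$ and the subalgebra $A$. Hence a graded base-preserving \*-isomorphism induces a unitary isomorphism $E\to F$. ∎

## 6. The graph theorem

Theorem 6.4 of [DEG] asserts that a row-finite graph $G$ is determined by each of the following:

- $\mathcal T_+(G)$, or $\mathcal T_+(G)\otimes\mathcal K$, up to completely isometric isomorphism;
- $\mathcal T(G)$, or $\mathcal T(G)\otimes\mathcal K$, up to base-preserving \*-isomorphism.

We prove the first assertion directly. **The second is false as stated.** We give a counterexample and a corrected statement.

We use the standard model [FR, Ra]. Let $V$ be the vertex set, and let $M(v,w)$ count the edges with range $v$ and source $w$. The algebra $\mathcal T(G)$ is generated by vertex projections $p_v$, which span the base $c_0(V)$, and partial isometries $s_e$. It acts faithfully on $\bigoplus_vH_v$, where $H_v$ has an orthonormal basis $(\delta_\mu)$ indexed by the paths with source $v$. The element
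$$q_v=p_v-\sum_{r(e)=v}s_es_e^*$$
is the projection onto $\mathbb C\delta_v$, and it generates the ideal $\mathcal K(H_v)$. Primes refer to a second graph $G'$.

### Tensor algebras

The next proof combines the reduction from stable to ordinary isomorphism due to Kakariadis, Katsoulis and Li [KKL] with a form of the edge count of Solel [So] and Katsoulis–Kribs [KK1].

**Proposition 1.** Let $G,G'$ be row-finite. If $\mathcal T_+(G)\otimes\mathcal K$ and $\mathcal T_+(G')\otimes\mathcal K$ are isometrically isomorphic, then $G\cong G'$. In particular, this holds if $\mathcal T_+(G)$ and $\mathcal T_+(G')$ are completely isometrically isomorphic.

*Proof.* The case $x=0$ of the argument in Section 3 shows that the isomorphism $\theta$ restricts to a \*-isomorphism $c_0(V)\otimes\mathcal K\to c_0(V')\otimes\mathcal K$. After identifying the vertex sets, $\theta(p_v\otimes k)=p'_v\otimes w_vkw_v^*$ for some unitaries $w_v$. The unitary multiplier $\sum_vp'_v\otimes w_v$ normalizes $\mathcal T_+(G')\otimes\mathcal K$, so we may assume that every $w_v=1$.

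Fix a rank-one projection $f$. The corners $(p_v\otimes f)(\mathcal T_+(G)\otimes\mathcal K)(p_w\otimes f)$ have closed span $\mathcal T_+(G)\otimes f$. So $\theta$ yields an isometric isomorphism $\mathcal T_+(G)\to\mathcal T_+(G')$ with $p_v\mapsto p'_v$.

Let $\chi,\omega$ be characters of $\mathcal T_+(G)$ with $\chi(p_v)=\omega(p_w)=1$. Consider the bounded functionals $\partial$ that vanish on $c_0(V)$ and satisfy
$$\partial(xy)=\chi(x)\partial(y)+\partial(x)\omega(y).$$
Such a functional is determined by its values $\partial(s_e)$. These satisfy $\partial(s_e)=\chi(p_{r(e)})\partial(s_e)\omega(p_{s(e)})$. So the functionals form a space of dimension at most $M(v,w)$.

Equality holds for the characters $\chi(x)=\langle x\delta_v,\delta_v\rangle$ and $\omega(x)=\langle x\delta_w,\delta_w\rangle$. Indeed, the edges $e$ from $w$ to $v$ then give independent solutions $\partial_e(x)=\langle x\delta_w,\delta_e\rangle$. Thus $M(v,w)$ is the maximum of these dimensions over all such $\chi,\omega$, and $M=M'$. ∎

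### Toeplitz algebras

**Proposition 2.** Let $G,G'$ be the graphs on $\{1,2\}$ with
$$M=\begin{pmatrix}2&1\\1&3\end{pmatrix},\qquad M'=\begin{pmatrix}2&2\\1&2\end{pmatrix}.$$
There is a \*-isomorphism $\mathcal T(G)\to\mathcal T(G')$ with $p_v\mapsto p'_v$, although $G\not\cong G'$.

We use three classical facts about the Cuntz algebra $\mathcal O_2$.

- A simple Cuntz–Krieger algebra with $K_0=0$ is isomorphic to $\mathcal O_2$ [Ro].
- All nonzero projections in $\mathcal O_2$ are equivalent, and $K_1(\mathcal O_2)=0$ [Cu].
- Any two unital embeddings of $\mathcal O_2$ in the Calkin algebra are conjugate by a unitary of the Calkin algebra. This is the vanishing of the weak Ext group [PP, PS].

*Proof.* The graphs have five and four loops respectively, so they are not isomorphic.

Both matrices have positive entries, and $\det(I-M)=1$, $\det(I-M')=-1$. So $\mathcal O(G)$ and $\mathcal O(G')$ are simple Cuntz–Krieger algebras with $K_0=0$. By the first two facts we may identify both with $\mathcal O_2$ in such a way that $p_v=p'_v$ for $v=1,2$. We use the same letters for generators and their images in $\mathcal O_2$.

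The action of $\mathcal T(G)$ on $H_i$ induces a unital embedding $\tau_i$ of $\mathcal O_2$ in the Calkin algebra of $H_i$. The kernel of $\mathcal T(G)\to\mathcal O_2$ is $\mathcal K(H_1)\oplus\mathcal K(H_2)$. Writing a dot for the Calkin image, we therefore have
$$\mathcal T(G)=\{y_1\oplus y_2:\ (\dot y_1,\dot y_2)=(\tau_1(x),\tau_2(x))\text{ for some }x\in\mathcal O_2\},$$
and likewise for $G'$.

Let $\sigma$ exchange $1$ and $2$. It suffices to find, for each $i$, a unitary $H_i\to H'_{\sigma i}$ that conjugates $\tau_i$ to $\tau'_{\sigma i}$ and intertwines the vertex projections exactly.

Fix $i$, and put $\tau=\tau_i$ and $\tau'=\tau'_{\sigma i}$. The vertex projections have infinite rank on both spaces. So we may identify $H_i$ and $H'_{\sigma i}$ with one space $H$, on which $p_v$ and $p'_v$ act as the same projection $P_v$.

Choose a Calkin unitary $u$ with $\tau'=\operatorname{Ad}u\circ\tau$. It commutes with $\dot P_1$ and $\dot P_2$, so $u=u_1\oplus u_2$. Let $k_v$ be the Fredholm index of $u_v$ on $P_vH$. If $k_1=k_2=0$, then each $u_v$ lifts to a unitary on $P_vH$, and we are done.

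Define two rows over $\mathcal O_2$:
$$Z_v=\big((s_e)_{r(e)=v},\ p_{\sigma v}\big),\qquad Z'_v=\big((s'_e)_{r(e)=\sigma v},\ p_v\big).$$
Both satisfy $ZZ^*=1$. After reordering entries, they have the same diagonal matrix $Z^*Z$. It consists of two copies of $p_1$ and $v+1$ copies of $p_2$. Lifting their images under $\tau$ or $\tau'$ gives Fredholm operators $(P_1H)^2\oplus(P_2H)^{v+1}\to H$.

The path representations lift $\tau(Z_v)$ and $\tau'(Z'_v)$ to isometries with cokernels $q_vH_i$ and $q'_{\sigma v}H'_{\sigma i}$. Both have dimension $1$ if $v=i$, and $0$ otherwise. Moreover $Z'_v=WZ_v$, where $W=Z'_vZ_v^*$ is a unitary in $\mathcal O_2$. Since $K_1(\mathcal O_2)=0$, the index of $\tau'(W)$ is zero. Hence
$$\operatorname{ind}\tau(Z_v)=\operatorname{ind}\tau'(Z'_v)=\operatorname{ind}\tau'(Z_v).$$
But $\tau'=\operatorname{Ad}u\circ\tau$ gives
$$\operatorname{ind}\tau'(Z_v)=\operatorname{ind}\tau(Z_v)+(k_1+k_2)-\big(2k_1+(v+1)k_2\big).$$
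So $k_1+vk_2=0$ for $v=1,2$, and $k_1=k_2=0$. ∎

By Proposition 1 and part (b), this example shows that (5) does not imply (3), even for finite strongly connected graphs.

The gap in [DEG] is in Proposition 5.3. Its proof assumes that an isomorphism $\mathcal K(X)\to\mathcal K(Y)$, for Hilbert modules over an algebra of compact operators, is implemented by a module unitary. This fails for the flip when $X=Y=A=\mathbb C^2$. The same assumption occurs in their Proposition 4.6, whose conclusion is nevertheless true by Section 5. Their proof of the hierarchy is unaffected.

Allowing for a permutation of the minimal ideals, their K-theoretic argument gives the following.

**Proposition 3.** Let $G,G'$ be row-finite, and suppose that $\mathcal T(G)\otimes\mathcal K$ and $\mathcal T(G')\otimes\mathcal K$ are base-preserving \*-isomorphic. Under the induced identification of vertices, $I-M'$ is obtained from $I-M$ by permuting rows. If no edge of $G$ is a loop, then $G\cong G'$.

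*Proof.* The ideal $\bigoplus_v\mathcal K(H_v)\otimes\mathcal K$ is essential, so its summands are exactly the minimal nonzero ideals. Hence on $K_0$ the isomorphism sends $[p_v]$ to $[p'_v]$ and $[q_v]$ to $[q'_{\sigma v}]$, for some permutation $\sigma$.

The inclusion $c_0(V)\subseteq\mathcal T(G)$ induces an isomorphism on $K_0$ [Ka1, Section 8], so the $[p_v]$ form a basis. In this basis $[q_v]$ is row $v$ of $I-M$. This proves the first claim.

If $M(v,v)=0$, that row has entry $1$ in column $v$. The off-diagonal entries of $I-M'$ are nonpositive, so $\sigma v=v$. If this holds for every $v$, then $M=M'$. ∎
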